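\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{mainth}{Theorem}
\newtheorem*{theoNoNum}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of freezing for the Thue-Morse subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a binary sequence $x$, let $\delta(x)$ be the length of its longest prefix in the Thue-Morse language. Bédaride, Cassaigne, Hubert and Leplaideur showed that potentials of order $-1/\delta$ have a freezing phase transition. We give a short and elementary proof, by showing that every shift invariant probability $\mu$ satisfies $h_\mu\le 12\log 2\int \delta^{-1}\,d\mu$. This inequality comes from one property of the language and one quadratic recursion. The upper bound on the transition point drops from $16.6$ to $10.4$, and the argument extends to all aperiodic primitive substitutions.
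\end{abstract}

\section{Introduction}

Let $X=\{0,1\}^\N$, with the shift $\sigma$, and let $V:X\to\mathbb R$ be a continuous potential. Its pressure at inverse temperature $\beta\ge0$ is
$$P(\beta)=\sup_\mu\Big\{h_\mu+\beta\int V\,d\mu\Big\},$$
where $\mu$ ranges over the invariant probabilities and $h_\mu$ is the entropy. Measures attaining the supremum are called equilibrium states. For H\"older potentials $P$ is analytic. Hofbauer \cite{Hof} found continuous potentials for which it is not: for large $\beta$ the pressure vanishes and the equilibrium state is the Dirac mass at a fixed point. One then speaks of a freezing phase transition.

Bruin and Leplaideur \cite{BL13,BL15} proposed to replace the fixed point by the Thue-Morse or the Fibonacci subshift. Gaps in their arguments are reported in \cite{BCHL,CKQ}. For the Thue-Morse subshift, Bédaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} then proved the following result, which is stated in full in Section~\ref{sec-results}.

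\begin{theoNoNum}
Let $V(x)=-1/n$, where $n$ is the length of the longest prefix of $x$ in the Thue-Morse language. For all large $\beta$ the pressure is zero, and the Thue-Morse measure is the only equilibrium state.
\end{theoNoNum}

Their proof induces on a cylinder and splits each return word at its so-called accidents. It then uses the classification of bispecial words to estimate an infinite matrix, and concludes with the spectral theory of the induced transfer operator. The proof below needs none of these steps. It bounds the entropy of an arbitrary invariant measure directly. Apart from basic properties of entropy, the only result it quotes is the unique ergodicity of the Thue-Morse subshift.

\medskip
{\bf Related works.}
The closest method is that of Chazottes, Kucherenko and Quas \cite{CKQ}, who obtain freezing on arbitrary proper subshifts by means of dyadic tilings. For the two-sided Thue-Morse and Fibonacci subshifts their results give the rate $\log n/n$. We borrow the use of dyadic blocks from them. To reach the rate $1/n$, we count a block \emph{given the letters that follow it}: this leaves two possibilities for a block of length $n$, instead of a number of order $n$. The recursion of Proposition~\ref{prop-sum} is the familiar one for counting binary trees, and a similar recursion underlies context-tree weighting in data compression \cite{WST}. Lemma~\ref{lem-ext} can also be read off from the word frequencies computed by Dekking \cite{Dek}; we prove it directly. Recently Jiang, Li and Sun \cite{JLS} determined the moduli of continuity that allow freezing. Their freezing example is a subshift of positive entropy built for that purpose.

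\subsection{Background}

The Thue-Morse substitution is $\theta:0\mapsto01,\ 1\mapsto10$. Its language $L$ consists of the factors of the words $\theta^m(0)$ and $\theta^m(1)$, $m\ge0$. The subshift $\TM$ is the set of $x\in X$ all of whose factors lie in $L$. It carries exactly one invariant probability, $\mu_\TM$; see \cite{Que}.

We write $|u|$ for the length of a word $u$, and $\delta(x)\ge1$ for the length of the longest prefix of $x$ in $L$. On $\TM$ we set $\delta=\infty$ and $1/\delta=0$. For the usual distance on $X$ one has $d(x,\TM)=2^{-\delta(x)}$. Logarithms are natural.

\subsection{Main results}\label{sec-results}

Following \cite{BCHL}, let $\Xi$ be the set of potentials $V=-\varphi$, with $\varphi:X\to[0,\infty)$ continuous, such that
\begin{itemize}
\item the zero set of $\varphi$ is $\TM$;
\item $\varphi(x)=g(x)/\delta(x)+o(1/\delta(x))$ as $\delta(x)\to\infty$, for some continuous $g>0$.
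\end{itemize}
(The sign and the continuity of $\varphi$ are implicit in \cite{BCHL}. They serve only to give a lower bound $\varphi\ge c/\delta$ with $c>0$, which is used there too.) The reference potential is
$$V_0=-\varphi_0,\qquad \varphi_0=\log\Big(1+\frac1{\delta+1}\Big).$$

The first theorem is Theorem~1 of \cite{BCHL}, where the bound for $V_0$ is $16.6$.

\begin{mainth}\label{thm-freeze}
For each $V\in\Xi$ there is $\beta_0$ such that, whenever $\beta>\beta_0$, we have $P(\beta)=0$ and $\mu_\TM$ is the only equilibrium state. For $V=V_0$ one can take $\beta_0=15\log2<10.4$.
\end{mainth}

Since $P$ is continuous and $P(0)=\log 2$, the pressure is therefore not analytic on $(0,\infty)$. We deduce Theorem~\ref{thm-freeze} from the following inequality.

\begin{mainth}\label{thm-entropy}
Every invariant probability $\mu$ on $X$ satisfies
$$h_\mu\le 12\log2\int\frac{d\mu}{\max(\delta,8)}.$$
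\end{mainth}

\section{Tools}

\subsection{Left extensions in the Thue-Morse language}

\begin{lemma}\label{lem-ext}
Let $n$ be a power of $2$ and let $w$ be a word of length $n+1$. At most two words $u$ of length $n$ satisfy $uw\in L$.
\end{lemma}

\begin{proof}
Each word of $L$ is a factor of $\theta(v)$ for some $v\in L$, and $\theta(v)$ is a concatenation of the pairs $01$ and $10$. Hence:
\begin{quote}
$(*)$ A word of $L$ of length $2r+1$ is obtained by deleting the first or the last letter of $\theta(v)$, for some $v\in L$ of length $r+1$.
\end{quote}
So $000,111\notin L$, because these words contain neither pair. Also $01010,10101\notin L$, because $v$ would be $000$ or $111$.

We argue by induction on $n$. The case $n=1$ is trivial. Let $n\ge2$; we may assume that $w\in L$.

Suppose that $w$ contains neither $00$ nor $11$. Then $|w|<5$, so $n=2$ and, up to exchanging the letters, $w=010$. The choices $u=00$ and $u=01$ are excluded, which leaves at most two.

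Suppose now that $w$ contains $00$ or $11$. Given $u$ with $uw\in L$, apply $(*)$ to $uw$ to get $v\in L$ of length $n+1$. Two equal adjacent letters belong to different pairs. Thus $w$ alone determines where the pairs begin, and so which end of $\theta(v)$ was deleted. The word $w$ meets the last $n/2+1$ pairs, and a pair is determined by either of its letters. Hence the last $n/2+1$ letters of $v$ do not depend on $u$. By induction there are at most two possibilities for $v$, and therefore for $u$.
\end{proof}

\subsection{Two facts about entropy}

Let $\mu$ be invariant and let $H_m$ be the Shannon entropy of $x_0\dots x_{m-1}$ under $\mu$. The increments $H_{m+1}-H_m$ are non-increasing and tend to $h_\mu$; see \cite[Chapter~4]{CT}. So for $U=x_0\dots x_{n-1}$ and $W=x_n\dots x_{2n}$,
\begin{equation}\label{eq-incr}
n\,h_\mu\le H_{2n+1}-H_{n+1}=H(U\mid W).
\end{equation}
Next, for any real function $F$ of $(U,W)$ we have Gibbs' inequality
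\begin{equation}\label{eq-gibbs}
H(U\mid W)\le\int F(U,W)\,d\mu+\log\max_w\sum_u e^{-F(u,w)}.
\end{equation}
Indeed, if $p(u\mid w)$ is the conditional law of $U$ given $W=w$, then $H(U\mid W)-\int F\,d\mu$ is the integral of $\log\big(e^{-F(U,W)}/p(U\mid W)\big)$, and \eqref{eq-gibbs} follows from Jensen's inequality.

\section{Proof of Theorem \ref{thm-entropy}}\label{sec-main}

\subsection{Scheme of the proof}

Cut the first $2^k$ letters of $x$ into halves, quarters, and so on. Call a block of length $n$ \emph{bad} if, together with the $n+1$ letters after it, it forms a word outside $L$. By Lemma~\ref{lem-ext}, a block that is not bad is determined up to two choices by what follows it. A bad block is described through its two halves. We shall see that this costs at most $\log 8$ per bad block, whatever its length.

Formally, for $k\ge2$ put
$$B_k=\{x\in X:\ x_0\dots x_{2^{k+1}}\notin L\}=\{\delta\le2^{k+1}\},$$
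and define functions $N_k:X\to\N$ by
\begin{equation}\label{eq-N}
N_1=0,\qquad N_k=\one_{B_k}+N_{k-1}+N_{k-1}\circ\sigma^{2^{k-1}}.
\end{equation}
Thus $N_k(x)$ counts the bad blocks of length at least $4$. By induction, it depends only on $x_0\dots x_{2^{k+1}}$.

\subsection{A bounded sum}

\begin{proposition}\label{prop-sum}
For all $k\ge1$,
$$Z_k:=\sup_{y\in X}\ \sum_{|u|=2^k}8^{-N_k(uy)}\le4 .$$
\end{proposition}

\begin{proof}
We have $Z_1=4$. Let $k\ge2$ and fix $y$. By Lemma~\ref{lem-ext}, applied to $w=y_0\dots y_{2^k}$, at most two words $u$ satisfy $uy\notin B_k$. Each of them contributes at most $1$. Any other word $u$, written as $u'u''$ with $|u'|=|u''|=2^{k-1}$, contributes
$$\tfrac18\cdot8^{-N_{k-1}(u'u''y)}\cdot8^{-N_{k-1}(u''y)}.$$
Summing first over all $u'$ and then over all $u''$, we get
$$Z_k\le2+\tfrac18Z_{k-1}^2 .$$
So $Z_{k-1}\le4$ implies $Z_k\le4$.
\end{proof}

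\subsection{The entropy bound}

Let $\mu$ be invariant. Apply \eqref{eq-incr} and \eqref{eq-gibbs} with $n=2^k$ and $F=N_k\log8$, which is a function of $(U,W)$. By Proposition~\ref{prop-sum},
$$2^kh_\mu\le\log8\int N_k\,d\mu+\log4 .$$
By \eqref{eq-N} and invariance, $\int N_k\,d\mu=\mu(B_k)+2\int N_{k-1}\,d\mu$, so that
$$2^{-k}\int N_k\,d\mu=\sum_{j=2}^k2^{-j}\mu(B_j).$$
Dividing the previous inequality by $2^k$ and letting $k\to\infty$ gives
$$h_\mu\le\log8\int\sum_{j\ge2}2^{-j}\one_{B_j}\,d\mu .$$
The integrand is zero on $\TM$. At a point $x\notin\TM$ it equals $4/2^{i+1}$, where $i\ge2$ is the least integer with $\delta(x)\le2^{i+1}$. It is therefore at most $4/\max(\delta(x),8)$. As $4\log8=12\log2$, Theorem~\ref{thm-entropy} is proved.\qed

\section{Proof of Theorem \ref{thm-freeze}}\label{sec-freeze}

Let $V=-\varphi\in\Xi$. We first find $\beta_0$ such that
\begin{equation}\label{eq-dom}
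\frac{12\log2}{\max(\delta,8)}\le\beta_0\,\varphi\qquad\text{on }X.
\end{equation}
For $\varphi_0$, the inequality $\log(1+t)\ge t/(1+t)$ gives
$$\varphi_0\ge\frac1{\delta+2}\ge\frac{4}{5\max(\delta,8)},$$
so $\beta_0=15\log2$ works. In general there is $n_0$ such that $\delta\varphi\ge\frac12\min g$ wherever $n_0\le\delta<\infty$. On the compact set $\{\delta<n_0\}$ the function $\varphi$ has a positive lower bound. Hence $\varphi\ge c/\delta$ for some $c>0$, and $\beta_0=(12\log2)/c$ works.

Now let $\beta>\beta_0$. By Theorem~\ref{thm-entropy} and \eqref{eq-dom}, every invariant $\mu$ satisfies
$$h_\mu+\beta\int V\,d\mu\le-(\beta-\beta_0)\int\varphi\,d\mu\le0 .$$
For $\mu=\mu_\TM$ the left side is $h_{\mu_\TM}\ge0$. So $P(\beta)=0$, and $\mu_\TM$ is an equilibrium state of zero entropy. Any equilibrium state $\mu$ must have $\int\varphi\,d\mu=0$. Then $\mu(\TM)=1$, and $\mu=\mu_\TM$ by unique ergodicity.\qed

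\section{Other substitutions}

This section is not needed for the results above. Let $\K\subset\mathcal A^\N$ be a subshift in which every letter of the finite alphabet $\mathcal A$ occurs. Define $L$, $\delta$ and $\Xi$ with $\K$ in place of $\TM$. The subshift is \emph{linearly recurrent} if, for some integer $C\ge2$ and all $m\geq1$, every word of $L$ of length $m$ occurs in every word of $L$ of length $Cm$. Subshifts of primitive substitutions, such as the Fibonacci subshift, are linearly recurrent \cite{DHS} and uniquely ergodic \cite{Que}.

\begin{proposition}
Let $\K$ be infinite and linearly recurrent, and let $V\in\Xi$. For all large $\beta$ we have $P(\beta)=0$, and the equilibrium states are exactly the invariant probabilities carried by $\K$.
\end{proposition}

\begin{proof}
We first recall, as in \cite{DHS}, why two occurrences of a word $w\in L$ are more than $|w|/C$ apart. Otherwise $w$ has a period $p\le|w|/C$, so it has at most $p$ factors of length $p$. But $w$ contains all the words of $L$ of length $p$, and an infinite subshift has at least $p+1$ of them by the Morse-Hedlund theorem.

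Let $|w|=n+1$ and fix $z\in L$ of length $C(2n+1)$. Every word $uw\in L$ with $|u|=n$ occurs in $z$, and different words $u$ give different occurrences of $w$. By the previous paragraph there are at most $2C^2+1$ such words $u$. So Lemma~\ref{lem-ext} holds with two replaced by $M=\max(2C^2+1,|\mathcal A|^2)$.

In Section~\ref{sec-main}, replace the weight $8^{-N_k}$ by $(4M)^{-N_k}$. Then $Z_1=|\mathcal A|^2\le2M$ and $Z_k\le M+Z_{k-1}^2/(4M)$, so $Z_k\le2M$ for all $k$. The same computation gives $h_\mu\le4\log(4M)\int\delta^{-1}\,d\mu$ for every invariant $\mu$. In particular, measures carried by $\K$ have zero entropy. We conclude as in Section~\ref{sec-freeze}.
\end{proof}

\end{document}
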